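\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Optimal Regret of Online Policies for Energy Harvesting Transmitters with Non-Ideal Circuit Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Zhang found the throughput-optimal policy of an energy harvesting transmitter with non-ideal circuit power, assuming that all energy arrivals are known in advance. We remove this assumption and determine its worth up to a bounded number of bits. Energy arrives as a compound Poisson process with mean $\mu$ and variance $\sigma^2$ per second, and $\delta$ is the excess of $\mu$ over the power consumed at the most energy-efficient operating point. We prove that the least possible \emph{regret} of an online policy against the off-line optimum, over a horizon $T$, is
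\[
\tfrac14\kappa\sigma^2\left[\ln T+3\ln(1+\delta_+^2T)-\ln(1+\delta_-^2T)\right]+O(1),
\]
where $\kappa$ is the curvature of the rate function and the remainder is uniform in $T$ and $\delta$. A closed-form policy attains this value. The coefficient of $\kappa\sigma^2\ln T$ is thus $0$, $1/4$ or $1$ according as $\delta$ is negative, zero or positive. In the last case the online heuristic of Xu and Zhang has regret of order at least $\sqrt T$. Finally, without knowledge of the arrival statistics we attain the coefficients $0$, $1/4$ and $3/2$, and show that $3/2$ is optimal in the local minimax sense.
\end{abstract}

\begin{IEEEkeywords}
Energy harvesting, circuit power, online power control, regret, energy efficiency.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{transmitter} that runs on harvested energy has to balance \emph{energy efficiency} (EE) against \emph{spectrum efficiency} (SE). Suppose that transmit power $P$ gives rate $R(P)$, and that the circuits draw a further power $\alpha$ whenever $P>0$. The number of bits per Joule, $R(P)/(P+\alpha)$, then peaks at some power $P_{ee}$. Scarce energy is best spent in bursts at $P_{ee}$, whereas plentiful energy is best spread evenly over time. The two regimes meet at the consumed power $x_c=P_{ee}+\alpha$.

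Xu and Zhang \cite[Theorem 3.1]{XZ} solved the finite-horizon throughput problem when the times and amounts of all arrivals are known beforehand. Their policy has an on-off phase at power $P_{ee}$, followed by a phase of non-decreasing power. It extends the solutions for $\alpha=0$ in \cite{YU,HZ}, and related results appear in \cite{Bai,DG}. Finite batteries and parallel fading channels were treated in \cite{OGE}. All these optimality theorems need non-causal \emph{energy state information} (ESI). For causal ESI and compound Poisson arrivals, \cite{XZ} proposed a heuristic and tested it by simulation.

Most guarantees for online policies concern the long-run average rate. With an unlimited battery and ideal circuits, causality costs nothing to first order \cite{Sharma}. For finite batteries, \cite{SK} gives convergence rates as the battery grows, and \cite{SO,BU} give policies within a constant gap of the optimal average rate, the latter with circuit power. Over a finite horizon, \cite{BUK} bounds the ratio of online to off-line throughput. In the related model of online linear programming with replenishment, Chen \emph{et al.} \cite{Chen} obtain $O(\ln^2T)$ regret for non-degenerate continuous distributions by first building and then spending a reserve. They give no growing lower bound in that case.

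The work closest to ours in its mathematics is that of Lifshits and Nikitin \cite{LN}. They show that the least kinetic energy of a function staying on one side of a Wiener path grows logarithmically. They also construct an adaptive strategy, optimal in a class of diffusion strategies, that uses twice as much. This is a Brownian, quadratic analogue of the early part of our horizon when energy is plentiful. It involves neither circuit power nor a deadline for spending the reserve. To our knowledge, the optimal regret in the model of \cite{XZ} has not been determined before.

In this paper, we find how much of the throughput in \cite[Theorem 3.1]{XZ} can be kept without non-causal ESI. Our contributions are as follows.
\begin{itemize}
\item First, we express the off-line optimum in closed form and evaluate its mean up to a bounded term (Theorem \ref{th:off}).
\item Next, we give a closed-form online policy and prove that no causal policy beats it by more than a bounded number of bits. This yields the optimal regret uniformly in the harvesting rate, including the transition at $x_c$ (Theorem \ref{th:on}, the main result). We also show that the heuristic of \cite{XZ} has regret $\Omega(\sqrt T)$ above the transition.
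\item Finally, we remove the knowledge of the arrival statistics and find the sharp cost of learning them (Theorem \ref{th:learn}).
\end{itemize}

Section \ref{sec:model} sets up the problem and Section \ref{sec:off} treats the off-line optimum. Sections \ref{sec:on} and \ref{sec:learn} treat online policies with known and unknown statistics. Section \ref{sec:end} concludes, and the proofs are in the appendices.

\section{System Model and Problem Formulation}\label{sec:model}

We use the model of \cite{XZ}. The rate function $R$ is three times continuously differentiable on $[0,\infty)$, with $R(0)=0$, $R'>0$, $R''<0$ and $R'(\infty)=0$. The standard example is $R(P)=W\log_2(1+P/P_0)$. The consumed power is $x(t)=P(t)+\alpha$ if $P(t)>0$ and $x(t)=0$ otherwise, where $\alpha\ge0$.

The energy $X(t)$ harvested in $(0,t]$ is a compound Poisson process. Its L\'evy measure $\Pi$ is the arrival rate times the law of one arrival. Put $\mu=\int\xi\,\Pi(d\xi)$ and $\sigma^2=\int\xi^2\,\Pi(d\xi)$. The battery has unlimited capacity and initial charge $E_0$. The problem is
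\begin{equation}\label{eq:prob}
\max_{P(t)\ge0}\ \int_0^TR(P(t))\,dt\qquad\text{s.t.}\quad b(t):=E_0+X(t)-\int_0^tx(s)\,ds\ge0,\quad 0\le t\le T.
\end{equation}
Let $J_{\rm off}$ be the optimal value for a given realization of $X$. An \emph{online} policy is progressively measurable with respect to $X$ and an independent randomization. If its expected throughput is $J$, its \emph{regret} is $\Delta=\E J_{\rm off}-J$.

Fix $\gamma\in(0,1/2]$, $q=2+\gamma$ and $M\ge1$. We assume throughout that
\begin{equation}\label{eq:class}
T\ge1,\qquad E_0\le M,\qquad\mu\le M,\qquad\sigma^2\ge1/M,\qquad\int\xi^q\,\Pi(d\xi)\le M.
\end{equation}
Then $\sigma^2\le2M$. Every arrival law with a finite moment of some order above two is covered by suitable $\gamma$ and $M$. Unless stated otherwise, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $R,\alpha,\gamma,M$.

Let $P_{ee}$ be the unique root of $R'(P)(P+\alpha)=R(P)$, so that $P_{ee}=0$ if $\alpha=0$. With $x_c=P_{ee}+\alpha$, define
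\[
g(x)=\begin{cases}R'(P_{ee})\,x,&0\le x\le x_c,\\ R(x-\alpha),&x\ge x_c.\end{cases}
\]
This function is concave and continuously differentiable. We have $R(P(t))\le g(x(t))$, with equality if $P(t)=0$ or $P(t)\ge P_{ee}$. Write
\begin{gather*}
\delta=\mu-x_c,\qquad\delta_\pm=\max\{\pm\delta,0\},\qquad\Lambda_\pm=\ln(1+\delta_\pm^2T),\\
m=\max\{\mu,x_c\},\qquad\kappa=-R''(m-\alpha),\qquad\nu=g'(\mu),\qquad\ell(x)=g(\mu)+\nu(x-\mu)-g(x)\ge0.
\end{gather*}
We measure \emph{losses} from the value $Tg(\mu)+\nu E_0$:
\[
L=Tg(\mu)+\nu E_0-J,\qquad L_{\rm off}=Tg(\mu)+\nu E_0-\E J_{\rm off},\qquad\Delta=L-L_{\rm off}.
\]
Since $\E\int_0^Tx\,dt=E_0+\mu T-\E b(T)$,
\begin{equation}\label{eq:loss}
L\ge\E\Big[\int_0^T\ell(x(t))\,dt+\nu b(T)\Big],
\end{equation}
with equality for policies that use no power in $(0,P_{ee})$.

\begin{lemma}\label{lem:ell}
The convex function $\ell$ has the following properties.
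\begin{enumerate}
\item For $x\ge x_c$, $\ |\ell(x)-\frac\kappa2(x-m)^2|\le C\min\{|x-m|^2,|x-m|^3\}\le C|x-m|^q$.
\item On $[0,x_c]$, $\ell$ is affine with slope $-\kappa\delta_++O(\delta_+^2)$. For $x\le m$, $\ \ell(x)\le C\delta_+(m-x)$.
\item There is a constant $c_1>0$ such that, whenever $-c_1\delta_+\le v\le c_1$,
\begin{equation}\label{eq:leg}
\ell(x)-\kappa v(x-m)\ge-\tfrac\kappa2v^2-C|v|^3,\qquad x\ge0,
\end{equation}
and the left side is non-decreasing in $x$ for $x\ge m+1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app:tools}.\end{IEEEproof}

\section{Off-Line Optimization}\label{sec:off}

Let $U(t)$ be the energy available before time $t$. Thus $U(0)=0$ and $U(t)=E_0+X(t-)$ for $t>0$. Let $\Gamma$ be the greatest convex minorant of $U$ on $[0,T]$. Put $x^*=\Gamma'$ and $t_c=\sup\{t:x^*(t)\le x_c\}$, with $\sup\emptyset=0$.

\begin{proposition}\label{prop:path}
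For every non-decreasing left-continuous profile $U$ with $U(0)=0$,
\begin{equation}\label{eq:path}
J_{\rm off}=\int_{x_c}^\infty\min_{0\le s\le T}\{U(s)+\beta(T-s)\}\,|R''(\beta-\alpha)|\,d\beta.
\end{equation}
An optimal policy is off at first, then transmits at $P_{ee}$ just long enough to spend $\Gamma(t_c)$ by time $t_c$, and uses $P(t)=x^*(t)-\alpha$ after $t_c$.
\end{proposition}
\begin{IEEEproof}See Appendix \ref{app:off}.\end{IEEEproof}

For a staircase profile this is the two-phase solution of \cite[Theorem 3.1]{XZ}, and its geometric description is known; see \cite{DG}. We need the form (\ref{eq:path}) because its mean can be computed exactly.

\begin{theorem}\label{th:off}
If $E_0=0$, then
\begin{equation}\label{eq:mean}
\E J_{\rm off}=\int_0^T\E\,g\big(X(t)/t\big)\,dt.
\end{equation}
Under (\ref{eq:class}),
\begin{equation}\label{eq:Loff}
L_{\rm off}=\tfrac14\kappa\sigma^2(\ln T+\Lambda_+-\Lambda_-)+O(1).
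\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:off}.\end{IEEEproof}

Identity (\ref{eq:mean}) is an application of classical fluctuation theory \cite{Kac,Spitzer}; see \cite{PU} for convex minorants of L\'evy processes.

\section{Online Algorithm}\label{sec:on}

Let $\tau=T-t+1$. The added second keeps the policy regular at the deadline. We propose
\begin{equation}\label{eq:policy}
P(t)=\begin{cases}\max\left\{P_{ee},\ \mu-\alpha+\dfrac{b(t)}\tau-\dfrac{\delta_+\sigma^2}{\sigma^2+\delta_+b(t)}\right\},&b(t)>0,\\[2mm]0,&b(t)=0.\end{cases}
\end{equation}
Between arrivals, $b$ solves an ordinary differential equation with a Lipschitz right side until it reaches zero. The policy is therefore well defined and feasible.

\begin{theorem}\label{th:on}
Under (\ref{eq:class}), every online policy satisfies
\begin{equation}\label{eq:Lon}
L\ge\kappa\sigma^2\left(\tfrac12\ln T+\Lambda_+-\tfrac12\Lambda_-\right)-C,
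\end{equation}
and policy (\ref{eq:policy}) satisfies the reverse inequality with $+C$ in place of $-C$. Hence the optimal regret is
\begin{equation}\label{eq:regret}
\inf\Delta=\tfrac14\kappa\sigma^2(\ln T+3\Lambda_+-\Lambda_-)+O(1),
\end{equation}
and (\ref{eq:policy}) attains it up to $O(1)$.
\end{theorem}
\begin{IEEEproof}
Appendix \ref{app:ach} analyzes (\ref{eq:policy}), and Appendix \ref{app:conv} proves (\ref{eq:Lon}). Subtracting (\ref{eq:Loff}) gives (\ref{eq:regret}).
\end{IEEEproof}

For a fixed arrival law, the theorem has three cases.
\begin{itemize}
\item $\mu<x_c$: Knowing all future arrivals is worth only $O(1)$ bits, however long the horizon.
\item $\mu=x_c$: The optimal regret is $\frac14\kappa\sigma^2\ln T+O(1)$. The online loss is asymptotically twice the off-line loss.
\item $\mu>x_c$: The optimal regret is $\kappa\sigma^2\ln T+O(1)$. The online loss is asymptotically three times the off-line loss. For the standard rate function, the regret is $W\sigma^2(\mu-\alpha+P_0)^{-2}\log_2T+O(1)$ bits.
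\end{itemize}
Since the remainder in (\ref{eq:regret}) is uniform, the formula also describes the passage between these cases. The critical value persists while $|\delta|=O(T^{-1/2})$.

The last term in (\ref{eq:policy}) builds a reserve that keeps the battery away from zero, as the adaptive strategy of \cite{LN} does. Its form is suggested by the logarithmic transformation of stochastic control \cite{Fleming}, although the proofs use no diffusion approximation. Dropping this term and replacing $\tau$ by $T-t$ gives the heuristic of \cite{XZ}. The term vanishes for $\mu\le x_c$, so in that range Theorem \ref{th:on} justifies the heuristic, up to the shift in $\tau$. For $\mu>x_c$ the term is essential.

\begin{proposition}\label{prop:heur}
Fix an arrival law with $\mu>x_c$. The online policy of \cite{XZ} has $\Delta\ge c\sqrt T-C$, with constants depending on the law.
\end{proposition}
\begin{IEEEproof}See Appendix \ref{app:heur}.\end{IEEEproof}

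\begin{remark}
For parallel Gaussian channels, \cite[Section IV]{XZ} reduces the problem to (\ref{eq:prob}) with $R$ the water-filling rate. This function is continuously differentiable and piecewise smooth, with negative second derivative. Lemma \ref{lem:ell} still holds, with constants depending on the arrival law, if no channel becomes active exactly at the power $m-\alpha$. Theorems \ref{th:off} and \ref{th:on} then hold with the same proofs and with such constants.
\end{remark}

\section{Online Algorithm with Unknown Statistics}\label{sec:learn}

Policy (\ref{eq:policy}) uses $\mu$ and $\sigma^2$. We now replace them by the estimates
\[
\hat\mu=\frac{X(t)}t,\qquad\hat\sigma^2=\frac1t\sum_{s\le t}\big(X(s)-X(s-)\big)^2.
\]
Put $\hat\delta=\hat\mu-x_c$ if $t\ge1$ and $\hat\mu-x_c>t^{-1/4}$, and $\hat\delta=0$ otherwise. The threshold is that of Hodges' estimator. The policy is off when $b(t)=0$, and otherwise uses
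\begin{equation}\label{eq:plug}
P(t)=P_{ee}+\frac{b(t)}\tau+\frac{\hat\delta^2b(t)}{\hat\sigma^2+\hat\delta b(t)},
\end{equation}
where the last term is zero if $\hat\delta=0$.

For the lower bound we use the tilted laws $\Pi_\theta(d\xi)=e^{\theta\xi}\Pi(d\xi)$, and mark the corresponding quantities by a subscript $\theta$.

\begin{theorem}\label{th:learn}
The following hold, with constants independent of $T$ but depending on $\Pi$, and in 2) on $\Theta$.
\begin{enumerate}
\item If $\int\xi^{2q}\,\Pi(d\xi)<\infty$, then policy (\ref{eq:plug}) has $\Delta\le k\kappa\sigma^2\ln T+C$. Here $k=0$, $1/4$ or $3/2$ according as $\mu<x_c$, $\mu=x_c$ or $\mu>x_c$.
\item Let $\Theta\subset(-\infty,0)$ be a compact interval of positive length on which $\mu_\theta>x_c$. Every online policy that does not depend on $\theta$ satisfies
\[
\sup_{\theta\in\Theta}\left\{\Delta_\theta-\tfrac32\kappa_\theta\sigma_\theta^2\ln T\right\}\ge-C.
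\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:learn}.\end{IEEEproof}

If $\mu>x_c$, such intervals exist arbitrarily close to $\theta=0$. So the coefficient $3/2$ cannot be lowered throughout any neighborhood of $\Pi$ in this family. The other two coefficients are optimal by Theorem \ref{th:on}. Table \ref{tab} collects the results.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\caption{Coefficient of $\kappa\sigma^2\ln T$ in the Optimal Loss}\label{tab}
\centering
\begin{tabular}{|l|c|c|c|}\hline
Information at the transmitter&$\mu<x_c$&$\mu=x_c$&$\mu>x_c$\\\hline
Non-causal ESI&$0$&$1/4$&$1/2$\\
Causal ESI, known statistics&$0$&$1/2$&$3/2$\\
Causal ESI, unknown statistics&$0$&$1/2$&$2$ (local minimax)\\\hline
\end{tabular}
\end{table}

\section{Concluding Remarks}\label{sec:end}

We have determined, up to a bounded number of bits, the best throughput that a causal transmitter can achieve in the model of \cite{XZ}. Its distance from the off-line optimum is at most logarithmic in the horizon, and the coefficient changes at the power that separates the EE and SE phases. Learning the statistics adds $\frac12\kappa\sigma^2\ln T$ above that power and only $O(1)$ at or below it. We have not identified the bounded term or the exactly optimal online policy. Finite batteries, fading and dependent arrivals are not covered.

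\appendices

\section{Proof of Lemma \ref{lem:ell} and Standard Tools}\label{app:tools}

We have $\ell(m)=\ell'(m)=0$, and $\ell$ is affine on $[0,x_c]$. On $(x_c,m+1]$, the function $\ell''(x)=-R''(x-\alpha)$ is Lipschitz and lies between two positive constants. Taylor's formula gives 1) on this interval and the slope in 2). For $x>m+1$, part 1) follows from $0\le\ell(x)\le\nu(x-m)$. The inequality in 2) follows from convexity.

For 3), note that $\ell'(x_c)\le-c\delta_+$ and $\ell'(m+1)\ge c$. If $c_1$ is small, there is thus $x_v\in[x_c,m+1]$ with $\ell'(x_v)=\kappa v$ and $|x_v-m|\le C|v|$. This point minimizes the convex left side of (\ref{eq:leg}). Applying 1) at $x_v$ proves 3).

We use four further facts.

\emph{Dynkin's formula.} For a function $F(\tau,b)$, put
\[
\cG F=-F_\tau+(\mu-x)F_b+\cA F,\qquad\cA F=\int\xi^2\int_0^1(1-u)F_{bb}(\tau,b+u\xi)\,du\,\Pi(d\xi).
\]
Under any online policy, the increment of $\E F(\tau,b(t))$ over a time interval is the integral of $\E\,\cG F$. Every $F$ below is continuously differentiable, has locally Lipschitz $F_b$, and has $F$, $F_\tau$ and $(1+b)F_b$ of order $(1+b)^q$. Integrability holds because $b(t)$ and $\int_0^Tx\,dt$ are at most $E_0+X(T)$. Thus (\ref{eq:loss}) becomes
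\begin{equation}\label{eq:ver}
L\ge\E\int_0^T\big(\ell(x)+\cG F\big)dt+F(T+1,E_0)+\E\big[\nu b(T)-F(1,b(T))\big],
\end{equation}
with the same equality case. If $F_{bb}$ is non-increasing in $b$, then $\cA F\le\frac12\sigma^2F_{bb}$.

\emph{Moments.} For deterministic $f$, Kunita's inequality \cite{Applebaum} gives
\begin{equation}\label{eq:kun}
\E\Big|\int f\,d(X(t)-\mu t)\Big|^q\le C\Big(\int f^2dt\Big)^{q/2}+C\int|f|^qdt.
\end{equation}

\emph{Young's inequality.} For $u\ge0$ and $\epsilon>0$,
\begin{equation}\label{eq:young}
u^\gamma/\tau\le\epsilon u^q+C_\epsilon\tau^{-q/2}.
\end{equation}
The last term is integrable on $[1,\infty)$.

\emph{Workload bound.} Suppose that $\delta<0$ and that $x\ge x_c$ whenever $b>0$. Then $b(t)\le E_0+V(t)$, where $V$ is the workload of an initially empty M/G/1 queue with input $X$ and service speed $x_c$. This workload is stochastically dominated by its stationary version. By the Pollaczek--Khinchine formula \cite{Asmussen}, the latter has mean $\sigma^2/(2\delta_-)$, and it has a finite second moment if $\int\xi^3\,\Pi(d\xi)<\infty$.

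Finally, put $t_\delta=\min\{T,\max\{1,\delta^{-2}\}\}$. Since $|\delta|\le C$,
\begin{equation}\label{eq:td}
\ln(T/t_\delta)=\Lambda_++\Lambda_-+O(1).
\end{equation}

\section{Proofs of Proposition \ref{prop:path} and Theorem \ref{th:off}}\label{app:off}

Comparing derivatives shows that
\begin{equation}\label{eq:layer}
g(x)=\int_{x_c}^\infty\min\{x,\beta\}\,|R''(\beta-\alpha)|\,d\beta.
\end{equation}
A feasible policy satisfies $\int_0^T\min\{x,\beta\}\,dt\le U(s)+\beta(T-s)$ for all $s$. Since $x^*$ is non-decreasing, and $U$ and $\Gamma$ have the same affine minorants,
\[
\int_0^T\min\{x^*,\beta\}\,dt=\min_s\{\Gamma(s)+\beta(T-s)\}=\min_s\{U(s)+\beta(T-s)\}.
\]
So the right side of (\ref{eq:path}) bounds every throughput and equals $\int_0^Tg(x^*)\,dt$. By time $t\le t_c$, the stated policy has consumed $(\Gamma(t_c)-x_c(t_c-t))_+\le\Gamma(t)$. After $t_c$ its cumulative consumption is $\Gamma(t)$. It is therefore feasible. Its throughput is $\int_0^Tg(x^*)\,dt$, because $g$ is linear on $[0,x_c]$. This proves the proposition.

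For a random walk with integrable steps and $S_0=0$, Kac's identity \cite{Kac,Spitzer} states that $\E\max_{k\le n}S_k=\sum_{k=1}^n\E(S_k)_+/k$. Apply it to $\beta t-X(t)$ on a grid whose mesh tends to zero. For $E_0=0$ this gives
\[
\E\min_s\{U(s)+\beta(T-s)\}=\beta T-\int_0^T\E\big(\beta-X(t)/t\big)_+dt=\int_0^T\E\min\{X(t)/t,\beta\}\,dt.
\]
Now (\ref{eq:path}) and (\ref{eq:layer}) give (\ref{eq:mean}).

By (\ref{eq:path}), an initial charge changes $J_{\rm off}$ by at most $R'(P_{ee})E_0$. Hence, with $Y=X(t)/t-\mu$,
\[
L_{\rm off}=\int_1^T\E\,\ell(\mu+Y)\,dt+O(1),
\]
where $\ell(x)\le\ell(0)+\nu x$ takes care of $t<1$. For $t\ge1$ we have $\E Y^2=\sigma^2/t$, and $\E|Y|^q\le Ct^{-q/2}$ by (\ref{eq:kun}).

Let $Z=Y\sqrt t/\sigma$. Apply the Berry--Esseen theorem with moments of order $q$ \cite[Ch.~V]{Petrov} to $\lceil t\rceil$ equal increments of $X$, and combine it with Markov's inequality. For $z>0$, $\Pr(Z>z)$ then differs from the standard normal tail by at most $C\min\{t^{-\gamma/2},z^{-q}\}$. Integrating against $2z\,dz$ gives $\E Y_+^2=\sigma^2/(2t)+O(t^{-1-c})$.

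For $1\le t\le t_\delta$, we use the following consequence of Lemma \ref{lem:ell}:
\[
\ell(\mu+Y)=\tfrac\kappa2Y_+^2+O(|Y|^q+|\delta||Y|).
\]
The expected error has a bounded integral, so this range contributes $\frac14\kappa\sigma^2\ln t_\delta+O(1)$. For $t_\delta<t\le T$, we use instead
\[
\ell(\mu+Y)=\tfrac\kappa2Y^2\one_{\{\delta>0\}}+O\big(|Y|^q+Y^2\one_{\{|Y|>|\delta|\}}\big).
\]
The last term has mean at most $Ct^{-1}(\delta^2t)^{-\gamma/2}$, whose integral over this range is bounded. This range therefore contributes $\frac12\kappa\sigma^2\Lambda_++O(1)$. Adding the two and using (\ref{eq:td}) proves (\ref{eq:Loff}).

\section{Proof of Achievability in Theorem \ref{th:on}}\label{app:ach}

Write
\[
w=\frac b\tau,\qquad r=\frac{\delta_+\sigma^2}{\sigma^2+\delta_+b}\le\min\Big\{\delta_+,\frac{\sigma^2}b\Big\}.
\]
For use in Appendix \ref{app:learn}, we allow a perturbation $\zeta(t)$ of the policy and put $I=\E\int_0^T|\zeta|^qdt$.

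\subsection{Moments of the Stored Energy}

Suppose that $\mu-x\le r-w+|\zeta|$ whenever $b>0$. Policy (\ref{eq:policy}) satisfies this with $\zeta=0$, for every $\delta$. For $F=b^q/\tau^{q-1}$, we have $\cA F\le C(b^\gamma+1)/\tau^{q-1}$. Hence, by (\ref{eq:young}) and Young's inequality,
\[
\cG F\le-w^q+q|\zeta|w^{q-1}+C(w^\gamma/\tau+\tau^{-1-\gamma})\le-\tfrac12w^q+C(|\zeta|^q+\tau^{-q/2}).
\]
It follows that
\begin{equation}\label{eq:wq}
\E b(T)^q+\E\int_0^Tw^q\,dt\le C(1+I).
\end{equation}
If $\zeta=0$, then also $\cG(b^2/\tau^2)\le3\sigma^2/\tau^2$, so
\begin{equation}\label{eq:b2}
\E b(t)^2\le E_0^2+3\sigma^2\tau.
\end{equation}

\subsection{The Case $\delta\ge0$}

\begin{lemma}\label{lem:pert}
Let $\delta\ge0$. Suppose that an online policy has $x=\zeta=0$ when $b=0$, and $x=\mu+w-r+\zeta\ge x_c$ when $b>0$. Then $\E\int_0^Tr^q\,dt\le C(1+I)$ and
\[
L\le\kappa\,\E\int_0^T\Big(\frac{\sigma^2}{2\tau}+wr+\frac{\zeta^2}2\Big)dt+C(1+I).
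\]
\end{lemma}
\begin{IEEEproof}
At all times $\mu-x=r-w-\zeta+x_c\one_{\{b=0\}}$. Also $r_b=-r^2/\sigma^2$. The function $r^\gamma$ is bounded, and its second derivative $\gamma(1+\gamma)r^q/\sigma^4$ is non-increasing in $b$. Hence
\[
\cG(r^\gamma)\le\frac\gamma{\sigma^2}\Big[-\frac{1-\gamma}2r^q+wr^{1+\gamma}+|\zeta|r^{1+\gamma}-x_c\delta^{1+\gamma}\one_{\{b=0\}}\Big].
\]
Since $wr\le\sigma^2/\tau$, the two positive terms sum to at most $\epsilon r^q+C_\epsilon(\tau^{-q/2}+|\zeta|^q)$. Therefore
\begin{equation}\label{eq:rq}
\E\int_0^T\big(r^q+x_c\delta^{1+\gamma}\one_{\{b=0\}}\big)dt\le C(1+I).
\end{equation}

Now take
\[
F=\kappa\Big[\frac{b^2}{2\tau}-\sigma^2\ln\Big(1+\frac{\delta b}{\sigma^2}\Big)\Big],\qquad v=w-r.
\]
Then $F_b=\kappa v$, $-F_\tau=\kappa w^2/2$ and $\cA F\le\kappa(\sigma^2/\tau+r^2)/2$. When $b>0$, Lemma \ref{lem:ell} gives
\begin{equation}\label{eq:sq}
\ell(x)+(\mu-x)F_b\le\tfrac\kappa2(\zeta^2-v^2)+C|v+\zeta|^q.
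\end{equation}
When $b=0$, we have $F_b=-\kappa\delta$, and part 2) of that lemma gives
\[
\ell(0)+\mu F_b=\ell(x_c)+(\mu-x_c)F_b+O(x_c\delta^2).
\]
Here $x_c=\mu+v$, so (\ref{eq:sq}) holds with the extra term $Cx_c\delta^2$. Altogether,
\[
\ell(x)+\cG F\le\kappa\Big(\frac{\sigma^2}{2\tau}+wr+\frac{\zeta^2}2\Big)+C\big(w^q+r^q+|\zeta|^q+x_c\delta^2\one_{\{b=0\}}\big).
\]
Moreover $F(T+1,E_0)\le C$ and $-F(1,b)\le Cb$. The equality case of (\ref{eq:ver}), together with (\ref{eq:wq}) and (\ref{eq:rq}), proves the lemma.
\end{IEEEproof}

Policy (\ref{eq:policy}) has $\zeta=0$. By (\ref{eq:b2}), $\E\,wr\le\min\{\sigma^2,C\delta\sqrt\tau\}/\tau$. Splitting at $\tau=\max\{1,\delta^{-2}\}$ bounds its integral by $\sigma^2\Lambda_++C$. This gives the required bound on $L$.

\subsection{The Case $\delta<0$}

Put $d=\delta_-$, $v=(w-d)_+$ and $F=\kappa\tau v^2/2$. Then $F_b=\kappa v$ and $-F_\tau=\kappa(dv+v^2/2)$. When $b>0$, policy (\ref{eq:policy}) has $x=x_c+v$, so $\mu-x=-d-v$ and $\ell(x)\le\kappa v^2/2+Cv^q$. When $b=0$, both $v$ and $\ell(0)$ vanish. In either case,
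\[
\ell(x)+\cG F\le\cA F+Cw^q,\qquad\cA F\le\frac\kappa{2\tau}\int\xi^2\one_{\{b+\xi>d\tau\}}\Pi(d\xi)\le\frac{\kappa\sigma^2}{2\tau}.
\]
The range $\tau\le\max\{1,d^{-2}\}$ thus contributes at most $\frac12\kappa\sigma^2\ln t_\delta+C$ to $\E\int\cA F\,dt$. The workload bound gives $\E b(t)\le C/d$. For larger $\tau$, therefore,
\[
\E\,\cA F\le\frac C\tau\Big[\Pr(b>d\tau/2)+\int_{\xi>d\tau/2}\xi^2\,\Pi(d\xi)\Big]\le\frac C\tau\Big[\frac1{d^2\tau}+\frac1{(d\tau)^\gamma}\Big],
\]
and this has a bounded integral. The equality case of (\ref{eq:ver}), with (\ref{eq:wq}) and (\ref{eq:td}), gives $L\le\frac12\kappa\sigma^2(\ln T-\Lambda_-)+C$.

\section{Proof of the Converse in Theorem \ref{th:on}}\label{app:conv}

We modify the test function so that it absorbs its own error terms under every policy. For parameters $K>0$ and $a\ge0$, let
\begin{gather*}
\psi(u)=\frac uK-\frac{\ln(1+Ku)}{K^2},\qquad h(z)=1+z+(1+z)^{1-\gamma},\qquad s=\tau+\delta_-\tau^{3/2},\qquad z=ab,\\
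Q=s\,\psi(b/s),\qquad H=-\sigma^2\ln h(z),\qquad F=\kappa(Q+H).
\end{gather*}
In this appendix, put $p=Q_b$, $r=-H_b$ and $v=p-r$, so that $F_b=\kappa v$. Then
\[
p=\frac b{s+Kb}\in[0,1/K),\qquad r=\sigma^2a\frac{h'}h\in\Big[0,\frac{\sigma^2a}{1+z}\Big].
\]

\begin{lemma}\label{lem:sub}
Given $C_0>0$, there are $K\ge\max\{1/c_1,\kappa/\nu\}$ and $a_0\in(0,1]$, depending only on $C_0,R,\alpha,\gamma,M$, with the following property. If $0\le a\le a_0$ and $a\delta_-=0$, then for all $\tau\ge1$ and $b\ge0$,
\begin{equation}\label{eq:sub}
-F_\tau+\cA F-\kappa\delta_-v-\tfrac\kappa2v^2-C_0|v|^3\ge\frac{\kappa\sigma^2}\tau\Big(\frac12+\one_{\{a^2\tau>1\}}\Big)+\frac{ca^2}{(1+z)^q}-C\,\varrho(\tau).
\end{equation}
Here $\varrho(\tau)=\tau^{-1-\gamma}+\delta_-\tau^{-1/2}+\tau^{-1}(a^2\tau)^{-\gamma/2}\one_{\{a^2\tau>1\}}$, and $c,C$ may also depend on $C_0$.
\end{lemma}
\begin{IEEEproof}
Until $K$ is chosen, constants that depend on it are written $C_K$.

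First consider $Q$. At $u=b/s$,
\[
u\psi'-\psi=-\frac pK-\frac{\ln(1-Kp)}{K^2}\ge\frac{p^2}2+\frac{Kp^3}3.
\]
Since $s'=1+\frac32\delta_-\sqrt\tau$, this gives
\[
-Q_\tau\ge\tfrac12p^2+\tfrac34\delta_-\sqrt\tau\,p^2+\tfrac13Kp^3.
\]
Next, $\psi''(b/s)=(1-Kp)^2\ge1-2Kp$. The function $\psi''$ takes values in $[0,1]$ and is $2K$-Lipschitz, so $|Q_{bb}(b+y)-Q_{bb}(b)|\le s^{-1}(2Ky/s)^\gamma$ for $y\ge0$. Using $1/\tau-\delta_-/\sqrt\tau\le1/s\le1/\tau$, we get
\[
\cA Q\ge\frac{\sigma^2}{2\tau}-\frac{K\sigma^2p}\tau-\frac{C\delta_-}{\sqrt\tau}-C_K\tau^{-1-\gamma}.
\]

Next consider $H$. Since $h\le2(1+z)$,
\[
\frac{\sigma^2}2H_{bb}-\frac{r^2}2=-\frac{\sigma^4a^2h''}{2h}\ge\frac{\gamma(1-\gamma)\sigma^4a^2}{4(1+z)^q}.
\]
For $j=2,3$, the $j$th derivative of $\ln h$ is $O((1+z)^{-j})$. Hence $|H_{bb}(b+y)-H_{bb}(b)|\le Ca^qy^\gamma(1+z)^{-q}$, and
\[
\cA H\ge\tfrac12r^2+(c-Ca^\gamma)a^2(1+z)^{-q}.
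\]

For the cross term, if $a>0$ then $s=\tau$ and $p=(1-Kp)b/\tau$. As $0\le zh'/h\le1$,
\[
pr\ge\frac{\sigma^2}\tau\Big(\frac{zh'}h-Kp\Big),
\]
which also holds for $a=0$. Finally, $\delta_-v=\delta_-p$ and $|v|^3\le p^3+Ca^q(1+z)^{-q}$.

Adding these estimates, the left side of (\ref{eq:sub}) divided by $\kappa$ is at least
\begin{align*}
&\Big[\tfrac34\delta_-\sqrt\tau\,p^2-\delta_-p\Big]+\Big[\Big(\frac K3-\frac{C_0}\kappa\Big)p^3-\frac{2K\sigma^2p}\tau\Big]+\frac{\sigma^2}\tau\Big(\frac12+\frac{zh'}h\Big)\\
&\qquad+\frac{(c-Ca^\gamma)a^2}{(1+z)^q}-\frac{C\delta_-}{\sqrt\tau}-C_K\tau^{-1-\gamma}.
\end{align*}
The first bracket is at least $-\delta_-/(3\sqrt\tau)$. Choose $K$ so large that $K/3-C_0/\kappa\ge1$ and the stated bounds on $K$ hold. The second bracket is then at least $-C\tau^{-3/2}$. Choose $a_0$ with $Ca_0^\gamma\le c/2$.

When $a^2\tau\le1$, use $zh'/h\ge0$. When $a^2\tau>1$, use $zh'/h\ge z/h\ge1-2(1+z)^{-\gamma}$. Inequality (\ref{eq:young}) with $u=a/(1+z)$ gives
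\[
(1+z)^{-\gamma}/\tau\le\epsilon a^2(1+z)^{-q}+C_\epsilon\tau^{-1}(a^2\tau)^{-\gamma/2}.
\]
A small $\epsilon$ completes the proof.
\end{IEEEproof}

Let $C_0$ be the constant in (\ref{eq:leg}), and take $a=\delta_+\min\{a_0,c_1\}/(2M)$. Then $a\le a_0$ and $-c_1\delta_+\le v\le c_1$. Since $\mu-x=(m-x)-\delta_-$, (\ref{eq:leg}) and (\ref{eq:sub}) show that, for every $x\ge0$,
\begin{equation}\label{eq:every}
\ell(x)+\cG F\ge\frac{\kappa\sigma^2}\tau\Big(\frac12+\one_{\{a^2\tau>1\}}\Big)-C\varrho(\tau).
\end{equation}
Also $F(1,b)\le\kappa b/K\le\nu b$.

If $\delta\ge0$, then $F(T+1,E_0)\ge-C$ and $\int_1^\infty\varrho\,d\tau\le C$. Inserting (\ref{eq:every}) in (\ref{eq:ver}) gives $L\ge\kappa\sigma^2(\frac12\ln T+\Lambda_+)-C$.

If $\delta<0$, then $a=0$ and $F\ge-\kappa\sigma^2\ln2$. In (\ref{eq:loss}), discard the non-negative integrand before time $T-t_\delta$, and apply Dynkin's formula on the remaining interval. Since $\int_1^{1+t_\delta}\varrho\,d\tau\le C$, we get $L\ge\frac12\kappa\sigma^2\ln t_\delta-C$. By (\ref{eq:td}), this is (\ref{eq:Lon}).

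\section{Proof of Proposition \ref{prop:heur}}\label{app:heur}

For $\mu>x_c$, the policy of \cite{XZ} consumes $\mu+b/(T-t)$ when $b>0$, and nothing when $b=0$. Hence
\[
d\Big(\frac b{T-t}\Big)=\frac{d(X(t)-\mu t)+\mu\one_{\{b=0\}}dt}{T-t}.
\]
Let $D$ be the time spent with an empty battery during $[0,T/2]$, and put $N=\int_0^{T/2}(T-t)^{-1}d(X(t)-\mu t)$. Since $b(T/2)\ge0$, we have $2\mu D/T\ge N_--E_0/T$.

Now $\E N=0$ and $\E N^2=\sigma^2/T$, while $\E|N|^q\le CT^{-q/2}$ by (\ref{eq:kun}). H\"older's inequality gives $\E N_-=\frac12\E|N|\ge cT^{-1/2}$. Thus $\E D\ge c\sqrt T-C$. By (\ref{eq:loss}), $L\ge\ell(0)\E D$, and $\ell(0)>0$ because $\mu>x_c$. Subtracting (\ref{eq:Loff}) proves the claim.

\section{Proof of Theorem \ref{th:learn}}\label{app:learn}

Constants here may depend on $\Pi$ and $\Theta$.

\subsection{Achievability}

Let $\eta=|\hat\mu-\mu|+|\hat\sigma^2-\sigma^2|$. Applying (\ref{eq:kun}) to $X$ and to the sum of its squared jumps gives $\E\eta^q\le Ct^{-q/2}$ for $t\ge1$. With $w$ and $r$ as in Appendix \ref{app:ach}, define
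\[
\zeta=\frac{\hat\delta^2b}{\hat\sigma^2+\hat\delta b}-\frac{\delta_+^2b}{\sigma^2+\delta_+b}.
\]
The two fractions lie in $[0,\hat\delta]$ and $[0,\delta_+]$. For $\delta\ge0$, policy (\ref{eq:plug}) has the form required in Lemma \ref{lem:pert}.

Suppose that $\delta>0$. There are constants $t_0\ge1$ and $\eta_0>0$ with the following property. If $t\ge t_0$ and $\eta\le\eta_0$, then $\hat\delta=\hat\mu-x_c$ and
\[
|\zeta-(\hat\mu-\mu)|\le C\eta/(1+b)\le C\eta r.
\]
This follows by differentiating $r=(1/\delta+b/\sigma^2)^{-1}$ in $\delta$ and $\sigma^2$. In all cases $|\zeta|\le C+\eta$ for $t\ge1$, and $|\zeta|\le\delta$ for $t<1$. Thus, for $t\ge t_0$, we have $|\zeta|\le C\eta$ and
\[
\zeta^2\le(\hat\mu-\mu)^2+C(\eta^2r+\eta^q)\le(\hat\mu-\mu)^2+C(\eta^q+r^q).
\]
The last step uses Young's inequality and the boundedness of $r$. Hence $I\le C$, and Lemma \ref{lem:pert} gives $\E\int_0^T\zeta^2dt\le\sigma^2\ln T+C$. Since $wr\le\sigma^2/\tau$, the same lemma gives $L\le2\kappa\sigma^2\ln T+C$.

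Suppose that $\delta\le0$. Then $\zeta=0$ for $t<1$, and $0\le\zeta\le\eta\one_{\{\eta>t^{-1/4}\}}$ for $t\ge1$. So $\E\zeta^2\le t^{\gamma/4}\E\eta^q\le Ct^{-1-\gamma/4}$, and $\E\int_0^T(\zeta^2+\zeta^q)dt\le C$. If $\delta=0$, Lemma \ref{lem:pert} gives $L\le\frac12\kappa\sigma^2\ln T+C$. If $\delta<0$, then $\ell(x)\le C(w^2+\zeta^2)$, and $\E b(t)^2\le C$ by the workload bound. The equality case of (\ref{eq:loss}) then gives $L\le C$.

Subtracting (\ref{eq:Loff}) in each case proves part 1).

\subsection{Converse}

We combine Lemma \ref{lem:sub} with the integration by parts that underlies the van Trees inequality \cite{GL}. On $\Theta$, all moments of $\Pi_\theta$ are bounded, (\ref{eq:class}) holds with a single $M$, and $\delta_\theta\ge c$. We drop the subscript $\theta$.

Let $\bar m=1+\max_\Theta\mu$ and $\bar x=\min\{x,\bar m\}$. For $x\in[0,\bar m]$, inequality (\ref{eq:leg}) holds for \emph{all} real $v$ after enlarging its constant, because the cubic term dominates when $|v|\ge c$. Now let $-c_1\delta\le v\le c_1$, and let $\chi$ be any real number. Use the monotonicity in Lemma \ref{lem:ell} to replace $x$ by $\bar x$, and apply (\ref{eq:leg}) with $v+\chi$ in place of $v$. For some constant $C_0$, this gives
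\begin{equation}\label{eq:slack}
\ell(x)-\kappa v(x-\mu)\ge-\tfrac\kappa2v^2-C_0|v|^3+\Psi,\qquad\Psi=\kappa\chi f-\tfrac\kappa2\chi^2-C_0|\chi|^3,
\end{equation}
where $f=\bar x-\mu-v$.

Take $F$ and $v$ from Lemma \ref{lem:sub} with this $C_0$. Choose $a>0$ independent of $\theta$, and small enough that $a\le a_0$ and $\sigma^2a\le c_1\delta$ on $\Theta$. Then (\ref{eq:ver}), (\ref{eq:sub}) and (\ref{eq:slack}) give, for each $\theta$,
\begin{equation}\label{eq:bayes}
L\ge\tfrac32\kappa\sigma^2\ln T+\E\int_0^T\big[\Psi+c(1+z)^{-q}\big]dt-C.
\end{equation}

Draw $\theta$ from the density $\rho$ proportional to $(\theta-\theta_1)^4(\theta_2-\theta)^4$ on $\Theta=[\theta_1,\theta_2]$. From now on $\E$ includes the average over $\theta$. The likelihood of the arrivals up to time $t$ is $\exp\{\theta X(t)-t\int(e^{\theta\xi}-1)\Pi(d\xi)\}$. The joint score is therefore
\[
S=X(t)-\mu t+\rho'(\theta)/\rho(\theta).
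\]
For $t\ge1$, it satisfies $\E\kappa S^2=t\,\E\kappa\sigma^2+O(1)$ and $\E|S|^3\le Ct^{3/2}$.

Given the observations and the randomization, $x(t)$ and $b(t)$ do not depend on $\theta$. We have $\partial_\theta\mu=\sigma^2$ and $|\partial_\theta\kappa|\le C$. Also $|\partial_\theta v|\le C/(1+z)$, since $v$ depends on $\theta$ only through the factor $\sigma^2$ in $H$. The variable $f$ is bounded and $\rho$ vanishes at both endpoints. Integration by parts in $\theta$ gives
\[
\E\,\kappa fS=-\E\,\partial_\theta(\kappa f)\ge\E\kappa\sigma^2-C\,\E(1+z)^{-1}-C\,\E|f|.
\]
Take $\chi=0$ for $t<1$, and $\chi=(S+A\operatorname{sgn}f)/t$ for $t\ge1$. The constant $A$ is chosen so large that $\kappa A|f|$ cancels the last term above. For $t\ge1$, we obtain
\[
\E\Psi\ge\frac{\E\kappa\sigma^2}{2t}-\frac Ct\,\E(1+z)^{-1}-Ct^{-3/2}.
\]
By Young's inequality, $t^{-1}(1+z)^{-1}\le\epsilon(1+z)^{-q}+C_\epsilon t^{-q/(q-1)}$. So the middle term is absorbed by the term $c(1+z)^{-q}$ in (\ref{eq:bayes}), at a bounded cost. We conclude that
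\[
\int_\Theta\rho(\theta)\big[L_\theta-2\kappa_\theta\sigma_\theta^2\ln T\big]d\theta\ge-C.
\]
Subtracting (\ref{eq:Loff}), which is uniform on $\Theta$, proves part 2).

\end{document}
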